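\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\CE}{\mathfrak{C}_E}

\begin{document}

\title{Asymptotically optimal continuity bounds for characteristics of
multipartite quantum systems under the Gibbs condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a continuity bound for all almost affine characteristics of a
multipartite quantum system that are dominated by marginal entropies. It holds
for arbitrary states of bounded energy and requires only the Gibbs condition,
which is necessary. Earlier universal bounds for non-commuting states required
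the maximal entropy $F(E)$ at energy $E$ to be $o(\sqrt E)$.

If $F(E)$ grows as $E^\alpha$, $0<\alpha<1$, the bound has the optimal H\"older
exponent $1-\alpha$. If the microcanonical and canonical entropies are
equivalent, it gives the large-energy modulus of continuity of the whole class:
exactly when the domination is symmetric, and within a factor $3/2$ otherwise.
This modulus can exceed the one for commuting states by an unbounded factor.

As applications we extend to all Gibbs Hamiltonians the uniform continuity of
several multipartite entanglement measures, and of the quantum discord under an
energy constraint on the measured system.
\end{abstract}

\tableofcontents

\section{Introduction}

Entropic characteristics of infinite-dimensional quantum systems are
discontinuous, and one usually restores continuity by bounding the mean energy.
A continuity bound then estimates $|f(\rho)-f(\sigma)|$ in terms of the energy
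bound $E$ and a bound $\ve$ on the trace distance $\frac12\|\rho-\sigma\|_1$.

Building on the Alicki--Fannes--Winter (AFW) method \cite{AF,Winter}, Shirokov
\cite{CBM} obtained such bounds for whole classes $\widehat L^m_n(C,D)$ and
$N^m_{n,s}(C,D)$ of functions of a state of $A_1\dots A_n$. These classes are
generated by almost affine functions dominated by the sum of the entropies of
$A_1,\dots,A_m$. Let $F(E)$ be the maximal entropy of $A_1\dots A_m$ at energy
$E$. Theorems 1 and 2 of \cite{CBM} assume that
\begin{equation}\label{old}
 F(E)=o(\sqrt E)\quad\text{as }E\to\infty,
\end{equation}
and the sharper Theorem 2 also assumes that $A_1,\dots,A_m$ are identical.
Condition (\ref{old}) goes back to \cite{AFM}. It is also imposed in the more
accurate bound for $m=1$ in \cite{MCB} and in the later universal results of
\cite{QC,APP}. It already fails for a free field on an interval
(Example~\ref{string}).

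The natural assumption is the Gibbs condition, which means that $F(E)=o(E)$.
Two kinds of results are known under it. First, there are bounds for particular
functions, based on their special properties. They cover the entropy
\cite{Winter,BDJS}, the conditional entropy \cite{Winter}, and the conditional
mutual information, the entanglement of formation and the bipartite squashed
entanglement \cite{SE}. Second, all functions in $\widehat L^m_n(C,D)$ satisfy
\begin{equation}\label{comm}
 |f(\rho)-f(\sigma)|\le C\ve F(E/\ve)+Dg(\ve)
\end{equation}
if $\rho$ and $\sigma$ \emph{commute} \cite{LCB}; see \cite{ACB} for refinements.
Here $g(x)=(x+1)\ln(x+1)-x\ln x$.

In this paper we treat arbitrary functions from the above classes, arbitrary
states and arbitrary Gibbs Hamiltonians. The main term of our bound
(Theorem~\ref{main}) is an explicit quantity $\Omega$ which, up to a factor 3 and
logarithmic corrections to $F$, equals
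\[
 \ve\max_{\ve\le s\le1}\sqrt{F(sE/\ve)\,F(E/(s\ve))}.
\]
For power growth of $F$ this is of the order of the main term of (\ref{comm}).
In general it is larger, and Theorem~\ref{tight} shows that this is unavoidable:
(\ref{comm}) fails for non-commuting states even if its right-hand side is
multiplied by any constant. For systems of oscillators we also give a closed
formula (Theorem~\ref{osc}).

The table compares the universal bounds for $\widehat L^m_n(C,D)$, with optimized
free parameters, as $\ve\to0$ at fixed $E$. In the last column $\ell$ is the total
number of constrained modes, and $\theta\in[0,1]$ measures the asymmetry of the
domination (Section 2.3).
\begin{center}\small
\begin{tabular}{l|c|c|c}
 & condition & order for & oscillators: factor\\
 & on $F$ & $F\asymp E^\alpha$ & of $\ve\ln(1/\ve)$\\ \hline
\cite[Theorem 2]{CBM} & $o(\sqrt E)$ & $\ve^{(1-2\alpha)/(1+2\alpha)}$ & $4C\ell+D$\\
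\cite[Theorem 1]{MCB}, $m=1$ & $o(\sqrt E)$ & $\ve^{1-2\alpha}$ & $2C\ell+D$\\
this paper & $o(E)$ & $\ve^{1-\alpha}$ & $(1+\theta/2)C\ell+D$
\end{tabular}
\end{center}

The difficulty with non-commuting states is that the normalized positive and
negative parts of $\rho-\sigma$ may have energy of order $E/\ve^2$ rather than
$E/\ve$. This is the origin of (\ref{old}). We therefore take the Jordan
decomposition of $G^{1/2}(\rho-\sigma)G^{1/2}$, where $G$ is an observable that
dominates the marginal entropies. To estimate it we split $\rho-\sigma$ into
rank-one terms that respect the trace distance and the energy at the same time
(Lemma~\ref{dec}).

Section 3 contains the general results. In Section 4 we apply them to the quantum
discord, which answers a question from \cite{APP}, to multipartite entanglement
measures, and to the mutual information at the output of local channels.

\section{Preliminaries}

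\subsection{Basic notation}

All Hilbert spaces are separable. We write $S(\rho)$ for the von Neumann entropy,
$S(\rho\|\sigma)$ for the relative entropy, $h_2$ for the binary entropy, and
$[X]_\pm$ for the positive and negative parts of a Hermitian operator $X$. An
operator on a subsystem is identified with its tensor product with the identity.

A function $f$ of states is extended to positive trace-class operators by
$\tilde f(X)=(\Tr X)f(X/\Tr X)$, $\tilde f(0)=0$. We also put
\[
 \tilde h(a,b)=(a+b)\,h_2\!\left(\frac{a}{a+b}\right)=a\,g(b/a).
\]
This function is symmetric, continuous and nondecreasing in $a,b\ge0$, and
$\tilde h(a,b)\le(a+b)\ln2$.

By a \emph{profile} we mean a continuous, nonnegative, nondecreasing, concave
function $\phi$ on $[0,\infty)$. For a profile, $\phi(x)/x$ is nonincreasing. With
Jensen's inequality this gives, for nonnegative $s_i$ and $x_i$,
\begin{equation}\label{J}
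 \sum_is_i\le s,\quad \sum_is_ix_i\le z\quad\Longrightarrow\quad
 \sum_is_i\phi(x_i)\le s\,\phi(z/s).
\end{equation}

\subsection{States with bounded energy}

Fix $m\le n$ and put $A=A_1\dots A_m$, $B=A_{m+1}\dots A_n$. The systems
$A_1,\dots,A_m$ are infinite-dimensional. Their Hamiltonians $H_1,\dots,H_m$ are
assumed to satisfy the \emph{Gibbs condition}
\begin{equation}\label{gibbs}
 \Tr e^{-\beta H_k}<\infty\quad\text{for all }\beta>0,
\end{equation}
and are shifted so that their lowest eigenvalues are $0$. Put
$H=H_1+\dots+H_m$, and let $\CE$, $E>0$, be the set of states $\rho$ of $AB$ with
$\Tr H\rho\le E$. Thus our $E$ corresponds to $m\bar E$ in \cite{CBM}.

The function $F(E)=\max\{S(\rho_A):\Tr H\rho\le E\}$ is an unbounded profile, and
(\ref{gibbs}) is equivalent to $F(E)=o(E)$ \cite[Proposition 1]{EC}. Let $d(E)$ be
the number of eigenvalues of $H$ on $\mathcal H_A$ in $[0,E]$, counted with
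multiplicity. Clearly $\ln d(E)\le F(E)$.

We need an observable that dominates $S_m(\rho)=\sum_{k=1}^mS(\rho_{A_k})$. Define
the profile
\begin{equation}\label{Fhat}
 \hat F=F+2m\ln(1+F/m)+m\ln2 .
\end{equation}
Note that $\hat F(E)/F(E)\to1$ as $E\to\infty$.

\begin{lemma}\label{dom}
$S_m(\rho)\le\Tr\hat F(H)\rho$ for every state $\rho$.
\end{lemma}

\begin{proof}
We use the lengths of a universal code for the integers, as in \cite{Elias}. Let
$\kappa(s)=s+2\ln(1+s)+\ln2$. Then
\[
 \sum_{j\ge1}e^{-\kappa(\ln j)}=\frac12\sum_{j\ge1}\frac1{j(1+\ln j)^2}\le1 .
\]
Let $e^k_1,e^k_2,\dots$ be an eigenbasis of $H_k$ ordered by energy, and put
$G_k=\sum_j\kappa(\ln j)\kb{e^k_j}{e^k_j}$. Since $\Tr e^{-G_k}\le1$, we have
$S(\rho_{A_k})\le\Tr G_k\rho_{A_k}$.

Suppose that $e^1_{j_1}\otimes\dots\otimes e^m_{j_m}$ has energy $x$. Then
$j_1\cdots j_m\le d(x)$, so $\sum_k\ln j_k\le F(x)$. Since $\kappa$ is concave and
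increasing, $\sum_k\kappa(\ln j_k)\le m\kappa(F(x)/m)=\hat F(x)$. Hence
$\sum_kG_k\le\hat F(H)$.
\end{proof}

\subsection{Classes of characteristics}

We recall the definitions of \cite{CBM}. The class $L^m_n(C,D)$ consists of the
functions $f$ on $\{\rho:S_m(\rho)<\infty\}$ such that
\begin{gather}
 -a_fh_2(p)\le f(p\rho+(1-p)\sigma)-pf(\rho)-(1-p)f(\sigma)\le b_fh_2(p),\label{laa}\\
 -c^-_fS_m(\rho)\le f(\rho)\le c^+_fS_m(\rho),\label{bd}
\end{gather}
where the constants are nonnegative, $a_f+b_f=D$ and $c_f^-+c_f^+=C$. The class
$\widehat L^m_n(C,D)$ consists of the suprema and the infima of families of such
functions. The class $N^m_{n,s}(C,D)$ consists of the functions
\[
 f(\rho)=\inf_{\hat\rho\in\mathfrak M_s(\rho)}f_*(\hat\rho),\qquad
 f_*\in\widehat L^m_{n+l}(C,D).
\]
Here $\mathfrak M_1(\rho)$ is the set of all extensions of $\rho$ to
$A_1\dots A_{n+l}$. The set $\mathfrak M_2(\rho)$ consists of the extensions
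$\sum_ip_i\rho_i\otimes\kb ii$, and $\mathfrak M_3(\rho)$ of those with all
$\rho_i$ pure.

We add a parameter $\theta\in[0,1]$ and write $L^m_n(C,D,\theta)$,
$\widehat L^m_n(C,D,\theta)$, $N^m_{n,s}(C,D,\theta)$ for the classes obtained by
requiring $|c_f^+-c_f^-|\le\theta C$ in (\ref{bd}). The value $\theta=1$ imposes no
restriction. The value $\theta=0$ means symmetric domination; for instance, the
conditional entropy $S(A|B)$ lies in $L^m_n(2,1,0)$.

\section{The main results}

\subsection{The difference of two states with bounded energy}

Let $E>0$ and $0<\ve\le1$. A finite family of numbers $p_i,q_i>0$, $x_i,y_i\ge0$
is called \emph{$(E,\ve)$-admissible} if, with $w_i=2\sqrt{p_iq_i}$,
\begin{equation}\label{adm}
 \sum_iw_i\le\ve,\qquad\sum_i(p_i+q_i)\le1,\qquad\sum_i(p_ix_i+q_iy_i)\le E.
\end{equation}
For a profile $\phi$ we call $\sum_iw_i\sqrt{\phi(x_i)\phi(y_i)}$ the \emph{value} of
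the family, and we define
\begin{equation}\label{Om}
 \Omega_\phi(E,\ve)=\sup\sum_iw_i\sqrt{\phi(x_i)\phi(y_i)},
\end{equation}
where the supremum is over all admissible families. One may think of the $i$-th
term as a pair of vectors $\sqrt{p_i}\,u_i\pm\sqrt{q_i}\,v_i$, where $u_i$ and $v_i$
have energies $x_i$ and $y_i$. By the inequality of the arithmetic and geometric
means, every admissible family satisfies
\begin{equation}\label{gm}
 \sum_iw_i\sqrt{(x_i+\mu)(y_i+\mu)}\le E+\mu\qquad\text{for all }\mu\ge0 .
\end{equation}

\begin{lemma}\label{om}
Let $\phi$ be a profile and
$\Psi=\max_{\ve\le s\le1}\sqrt{\phi(sE/\ve)\,\phi(E/(s\ve))}$. Then
\begin{itemize}
\item[\rm A)] $\ve\phi(E/\ve)\le\ve\Psi\le\Omega_\phi(E,\ve)\le3\ve\Psi$;
\item[\rm B)] $\Omega_\phi(E,\ve)\le\Gamma_\phi(E,\ve):=\sqrt{2\ve\,\phi(E)\,\phi(2E/\ve)}$;
\item[\rm C)] if $\phi(x)\le c(x+\mu)^\alpha$ with $\mu\ge0$ and $0<\alpha<1$, then
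$\Omega_\phi(E,\ve)\le c\,\ve^{1-\alpha}(E+\mu)^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
A) The lower bounds come from the one-term family $p=\ve/(2s)$, $q=\ve s/2$,
$x=sE/\ve$, $y=E/(s\ve)$.

For the upper bound note that $\Psi$ is the maximum of $\sqrt{\phi(x)\phi(y)}$ over
all $x,y\ge E$ with $xy\le(E/\ve)^2$. If $x,y\ge E$ have a larger product, we can
decrease them, keeping both $\ge E$, until the product is $(E/\ve)^2$. Since
$\phi(x)/x$ is nonincreasing, it follows that
\[
 \sqrt{\phi(x)\phi(y)}\le\Psi\,(1+\ve\sqrt{xy}/E)\qquad\text{for all }x,y\ge E .
\]
Apply this to $x_i+E$ and $y_i+E$, and use (\ref{gm}) with $\mu=E$.

B) By symmetry we may assume $q_i\le p_i$ for all $i$, so that $\sum_iq_i\le\ve/2$.
By (\ref{J}), $\sum_ip_i\phi(x_i)\le\phi(E)$ and
$\sum_iq_i\phi(y_i)\le\frac\ve2\phi(2E/\ve)$. Now use the Cauchy--Schwarz
inequality.

C) This follows from (\ref{gm}) and from (\ref{J}) for the profile $cx^\alpha$.
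\end{proof}

The next lemma replaces the inequality $|\rho-\sigma|\le\rho+\sigma$, which can
fail for non-commuting states. Its proof is a simultaneous diagonalization. A
similar device for controlling two tensor norms by one decomposition is used in
the proofs of the operator space Grothendieck theorem \cite{PS,HM}.

\begin{lemma}\label{dec}
Let $Z$ and $W$ be Hermitian matrices with $-W\le Z\le W$. There are unit vectors
$u_i,v_i$ and numbers $p_i,q_i>0$ such that, with $w_i=2\sqrt{p_iq_i}$,
\begin{gather*}
 Z=\sum_iw_i\kb{u_i}{v_i},\qquad
 |Z|=\sum_iw_i\kb{u_i}{u_i}=\sum_iw_i\kb{v_i}{v_i},\\
 \sum_i\big(p_i\kb{u_i}{u_i}+q_i\kb{v_i}{v_i}\big)\le W .
\end{gather*}
\end{lemma}

\begin{proof}
The support of $Z$ lies in that of $W$, so we may assume that $W$ is invertible.
The operator $T=|Z|^{1/2}W^{-1}|Z|^{1/2}$ is positive definite on the support of
$Z$. Let $\{e_i\}$ be an orthonormal basis of this support with $Te_i=t_ie_i$.
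Put $U=\operatorname{sign}Z$, $\xi_i=|Z|^{1/2}e_i$ and $\zeta_i=U\xi_i$. Then
$\|\xi_i\|=\|\zeta_i\|$ and
\[
 \sum_i\kb{\xi_i}{\zeta_i}=Z,\qquad
 \sum_i\kb{\xi_i}{\xi_i}=\sum_i\kb{\zeta_i}{\zeta_i}=|Z| .
\]
The vectors $t_i^{-1/2}W^{-1/2}\xi_i$ are orthonormal, so
$\sum_it_i^{-1}\kb{\xi_i}{\xi_i}\le W$. Since $\|W^{-1/2}ZW^{-1/2}\|\le1$, we also
have
\[
 \sum_it_i\kb{\zeta_i}{\zeta_i}=U|Z|^{1/2}T|Z|^{1/2}U=ZW^{-1}Z\le W .
\]
Take $w_i=\|\xi_i\|^2$, $u_i=\xi_i/\sqrt{w_i}$, $v_i=\zeta_i/\sqrt{w_i}$,
$p_i=w_i/(2t_i)$ and $q_i=w_it_i/2$.
\end{proof}

If $G\ge0$ and $\Tr G\rho<\infty$, we write $G^{1/2}\rho G^{1/2}$ for the
trace-class operator $(G^{1/2}\rho^{1/2})(G^{1/2}\rho^{1/2})^*$. This notation
extends linearly to differences of states.

\begin{proposition}\label{norms}
Let $\rho,\sigma\in\CE$ and $0<\ve_0=\frac12\|\rho-\sigma\|_1\le\ve\le1$. For every
profile $\phi$ and every $\mu>0$,
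\begin{align}
 \tfrac12\big\|\phi(H)^{1/2}(\rho-\sigma)\phi(H)^{1/2}\big\|_1&\le\Omega_\phi(E,\ve),\label{n1}\\
 |\Tr\phi(H)(\rho-\sigma)|&\le\ve\,[\phi(E/\ve)-\phi(0)],\label{n2}\\
 \Tr\frac{|\rho-\sigma|}{2\ve_0}\ln(H+\mu)&\le\ln\frac{E+\mu}{\ve_0}.\label{n3}
\end{align}
\end{proposition}

\begin{proof}
Note that $\Tr\phi(H)\rho\le\phi(E)<\infty$, and likewise for $\sigma$. Fix an
orthonormal basis of $\mathcal H_{AB}$ consisting of eigenvectors of $H$, and let
$P_k$ project onto its first $k$ vectors. Apply Lemma~\ref{dec} to
$Z_k=\frac12P_k(\rho-\sigma)P_k$ and $W_k=\frac12P_k(\rho+\sigma)P_k$. Put
$x_i=\langle u_i|H|u_i\rangle$ and $y_i=\langle v_i|H|v_i\rangle$. The resulting
family is admissible, because $\sum_iw_i=\|Z_k\|_1\le\ve$, $\Tr W_k\le1$ and
$\Tr HW_k\le E$.

By the triangle inequality and Jensen's inequality,
\[
 \|\phi(H)^{1/2}Z_k\phi(H)^{1/2}\|_1
 \le\sum_iw_i\|\phi(H)^{1/2}u_i\|\,\|\phi(H)^{1/2}v_i\|\le\Omega_\phi(E,\ve).
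\]
The operator on the left is the compression by $P_k$ of a fixed trace-class
operator. Letting $k\to\infty$ gives (\ref{n1}).

Averaging the two representations of $|Z_k|$ and using Jensen's inequality twice,
we obtain from (\ref{gm}), for all large $k$,
\[
 \Tr|Z_k|\ln\Big(1+\frac H\mu\Big)
 \le\sum_iw_i\ln\frac{\sqrt{(x_i+\mu)(y_i+\mu)}}{\mu}
 \le\|Z_k\|_1\ln\frac{E+\mu}{\mu\|Z_k\|_1}.
\]
Now $\|Z_k\|_1\to\ve_0$ and $|Z_k|\to\frac12|\rho-\sigma|$ in operator norm. Fatou's
lemma, applied to the trace in the chosen basis, gives (\ref{n3}).

Finally, let $\pi_\rho$ and $\pi_\sigma$ be the distributions of $H$ in the two
states. The measure $[\pi_\rho-\pi_\sigma]_+$ has mass at most $\ve$ and first
moment at most $E$. Applying (\ref{J}) to the profile $\phi-\phi(0)$, and then
exchanging $\rho$ and $\sigma$, we get (\ref{n2}).
\end{proof}

\subsection{Arbitrary subsystems}

In the following theorem one may always take $\phi=\hat F$. Other choices give
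simpler formulae or reduce the term containing $\theta$.

\begin{theorem}\label{main}
Let $H_1,\dots,H_m$ satisfy the Gibbs condition, and let $\phi\ge\hat F$ be a
profile. Let $\rho,\sigma\in\CE$ and $\frac12\|\rho-\sigma\|_1\le\ve\le1$.

{\rm A)} For every $f\in\widehat L^m_n(C,D,\theta)$, with $\Omega=\Omega_\phi(E,\ve)$,
\begin{equation}\label{CB}
 |f(\rho)-f(\sigma)|\le C\,\Omega+\frac{\theta C\ve}{2}\big[\phi(E/\ve)-\phi(0)\big]
 +D\left[g(\ve)+\ve\,g\!\left(\frac{\Omega}{\ve\phi(0)}\right)\right].
\end{equation}

{\rm B)} For every $f\in N^m_{n,s}(C,D,\theta)$ inequality (\ref{CB}) holds with $\ve$
replaced throughout by $\delta=\sqrt{\ve(2-\ve)}$. Moreover, with
$\Gamma=\Gamma_\phi(E,\ve)$,
\begin{equation}\label{CBN}
 |f(\rho)-f(\sigma)|\le(1+\theta)C\,\Gamma
 +D\left[g(\delta)+\delta\,g\!\left(\frac{\Gamma}{\delta\phi(0)}\right)\right].
\end{equation}

If $\phi(x)=o(x)$, in particular if $\phi=\hat F$, all these bounds tend to zero as
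$\ve\to0$.
\end{theorem}

\begin{remark}
Since $\phi(0)\ge\ln2$ and $\ve\phi(E/\ve)\le\Omega$, the right-hand side of
(\ref{CB}) is at most
\begin{equation}\label{simple}
 \big(\tfrac32C+D\big)\,\Omega_\phi(E,\ve)+D\,[g(\ve)+\ve\ln2].
\end{equation}
\end{remark}

The proof uses a weighted form of the AFW argument.

\begin{lemma}\label{afw}
Let $G\ge\gamma I$, $\gamma>0$, be a self-adjoint operator with
$S_m(\varrho)\le\Tr G\varrho$ for all states $\varrho$. Let $\Tr G\rho$ and
$\Tr G\sigma$ be finite, let $\frac12\|\rho-\sigma\|_1\le\ve$, and put
$Y=G^{1/2}(\rho-\sigma)G^{1/2}$. Then every $f\in\widehat L^m_n(C,D,\theta)$ satisfies
\[
 |f(\rho)-f(\sigma)|\le\frac C2\big(\|Y\|_1+\theta|\Tr Y|\big)
 +D\left[g(\ve)+\tilde h\Big(\ve,\frac{\|Y\|_1}{2\gamma}\Big)\right].
\]
\end{lemma}

\begin{proof}
The bound does not depend on $f$, so it passes to suprema and infima. We may thus
assume $f\in L^m_n(C,D,\theta)$. Note that $\tilde f$ is defined at every positive
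trace-class $X$ with $\Tr GX<\infty$.

Let $P_\pm$ and $Q_\pm$ be such operators, with $P_+-P_-=Q_+-Q_-$, $\Tr P_\pm=a$ and
$\Tr Q_\pm=b$. Applying (\ref{laa}) to both sides of $P_++Q_-=P_-+Q_+$, as in
\cite{AF,Winter}, we get
\begin{equation}\label{exch}
 \tilde f(P_+)-\tilde f(P_-)\le\tilde f(Q_+)-\tilde f(Q_-)+D\tilde h(a,b).
\end{equation}

We use two decompositions of $\rho-\sigma$. The first is given by
$X_\pm=G^{-1/2}[Y]_\pm G^{-1/2}$. Here $X_+-X_-=\rho-\sigma$,
$\Tr GX_\pm=\Tr[Y]_\pm$, and the common trace $s$ of $X_\pm$ is at most
$\|Y\|_1/(2\gamma)$. By (\ref{bd}),
\begin{equation}\label{X}
 \tilde f(X_+)-\tilde f(X_-)\le c^+_f\Tr[Y]_++c^-_f\Tr[Y]_-
 =\frac C2\|Y\|_1+\frac{c^+_f-c^-_f}2\Tr Y .
\end{equation}

The second approximates the Jordan decomposition while staying in the domain of
$\tilde f$. For $\eta>0$ let $T_\eta=(G^{-1}+\eta I)^{1/2}$ and
\[
 Z_\pm=(I+\eta G)^{-1/2}\,[T_\eta YT_\eta]_\pm\,(I+\eta G)^{-1/2}.
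\]
Then $Z_+-Z_-=\rho-\sigma$ and $\Tr GZ_\pm<\infty$. The common trace $r_\eta$ of
$Z_\pm$ is at most $\frac12\|T_\eta YT_\eta\|_1$. Since $T_\eta\to G^{-1/2}$ in norm,
$\limsup_{\eta\to0}r_\eta\le\ve$.

Apply (\ref{exch}) to the pairs $(\rho,\sigma)$, $(Z_+,Z_-)$, and then to the pairs
$(Z_+,Z_-)$, $(X_+,X_-)$. This gives
\[
 f(\rho)-f(\sigma)\le\tilde f(X_+)-\tilde f(X_-)+D\,[g(r_\eta)+\tilde h(r_\eta,s)].
\]
Let $\eta\to0$ and use (\ref{X}). The same argument applies with $\rho$ and
$\sigma$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A) By Lemma~\ref{dom} we can apply Lemma~\ref{afw} with $G=\phi(H)$ and
$\gamma=\phi(0)$. Inserting (\ref{n1}) and (\ref{n2}) gives (\ref{CB}).

B) Let $f$ be defined by $f_*$, and let $\hat\rho\in\mathfrak M_s(\rho)$. We use the
following consequence of Uhlmann's theorem, established in the proof of
\cite[Proposition 2]{CBM}. There are purifications
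$\psi,\psi'\in\mathcal H_{ABR}$ of $\rho,\sigma$ with
$\langle\psi|\psi'\rangle\ge1-\ve$, and a channel $\Lambda$ from $R$ to
$A_{n+1}\dots A_{n+l}$, such that $\mathrm{Id}\otimes\Lambda$ maps $\kb\psi\psi$ to
$\hat\rho$ and maps $\kb{\psi'}{\psi'}$ into $\mathfrak M_s(\sigma)$.

The function $f'=f_*\circ(\mathrm{Id}\otimes\Lambda)$ lies in
$\widehat L^m_{n+1}(C,D,\theta)$, and
\[
 f(\sigma)-f_*(\hat\rho)\le f'(\kb{\psi'}{\psi'})-f'(\kb\psi\psi).
\]
Since $\hat\rho$ is arbitrary and the roles of $\rho$ and $\sigma$ are symmetric, it
suffices to bound the right-hand side. The two pure states have energy at most $E$
and trace distance at most $\delta$. So part A gives the first claim.

For (\ref{CBN}) put $\xi=(\psi+\psi')/2$ and $\zeta=(\psi-\psi')/2$. Then
\[
 \kb\psi\psi-\kb{\psi'}{\psi'}=2\big(\kb\xi\zeta+\kb\zeta\xi\big).
\]
We have $\|\xi\|^2\le1$, $\|\zeta\|^2\le\ve/2$ and
$\|H^{1/2}\xi\|^2+\|H^{1/2}\zeta\|^2\le E$. By (\ref{J}), the operator $Y$ of
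Lemma~\ref{afw} satisfies
\[
 |\Tr Y|\le\|Y\|_1\le4\|\phi(H)^{1/2}\xi\|\,\|\phi(H)^{1/2}\zeta\|\le2\Gamma ,
\]
and (\ref{CBN}) follows from that lemma.

If $\phi(x)=o(x)$, then $\Gamma_\phi(E,\ve)\to0$ as $\ve\to0$. The last assertion
follows from Lemma~\ref{om}B and the inequality $\tilde h(a,b)\le(a+b)\ln2$.
\end{proof}

\begin{corollary}\label{uc}
Assume the Gibbs condition, and let $\mathcal K$ be one of the classes
$\widehat L^m_n(C,D)$ and $N^m_{n,s}(C,D)$.

{\rm A)} The functions in $\mathcal K$ are uniformly equicontinuous on $\CE$ for every
$E>0$.

{\rm B)} For each $r$ let $f_r$ be a function of class $\mathcal K$ on the $n$-partite
system $A_1^r\dots A_n^r$, where $X^r$ denotes $r$ copies of $X$. Let $\rho_r,\sigma_r$
be states in which $A^r$ has energy at most $rE$, and let
$\|\rho_r-\sigma_r\|_1\to0$. Then $|f_r(\rho_r)-f_r(\sigma_r)|/r\to0$.

{\rm C)} If $F(x)=O(x^\alpha)$ as $x\to\infty$, $0<\alpha<1$, then the functions in
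$\widehat L^m_n(C,D)$ are H\"older continuous on $\CE$ with exponent $1-\alpha$. If
$F(x)\asymp x^\alpha$, this exponent cannot be increased for the class $L^m_n(1,1)$.
\end{corollary}

\begin{proof}
Part A is the last assertion of Theorem~\ref{main}.

For B, note that the maximal entropy of $A^r$ at energy $x$ is $rF(x/r)$. Put
$\phi=3F+m$. Then $\phi_r(x)=r\phi(x/r)$ majorizes the function (\ref{Fhat}) of the
$r$-copy system, and $\Omega_{\phi_r}(rE,\ve)=r\,\Omega_\phi(E,\ve)$. Now use
(\ref{simple}) and Lemma~\ref{om}B.

For C, take $\phi(x)=c(x+1)^\alpha\ge\hat F(x)$ and use (\ref{simple}) and
Lemma~\ref{om}C. Conversely, consider $f(\rho)=S(\rho_A)$, which lies in
$L^m_n(1,1)$. Mixing a pure ground state of $A$ with the Gibbs state of energy
$E/\ve$, the latter with weight $\ve$, increases $f$ by at least $\ve F(E/\ve)$.
\end{proof}

The Gibbs condition is necessary in part A. If $H_k$ violates it, then already
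$S(\rho_{A_k})$ fails to be continuous on the sets of bounded energy
\cite[Proposition 1]{EC}.

\subsection{Asymptotic optimality}

The best continuity bound valid for the whole class is
\[
 \mathbb M(E,\ve)=\sup\big\{|f(\rho)-f(\sigma)|:\ f\in L^m_n(C,D,\theta),\
 \rho,\sigma\in\CE,\ \tfrac12\|\rho-\sigma\|_1\le\ve\big\}.
\]
We study it under the assumption that the microcanonical and canonical entropies
are equivalent:
\begin{equation}\label{eq}
 \ln d(E)=F(E)(1+o(1))\quad\text{as }E\to\infty .
\end{equation}
Example~\ref{bad} shows that (\ref{eq}) does not restrict the growth of $F$. Recall
that $F$ is \emph{slowly varying} if $F(\lambda E)/F(E)\to1$ as $E\to\infty$ for all
$\lambda>0$. This is the case for oscillators.

\begin{theorem}\label{tight}
Let $m<n$, let $B$ be infinite-dimensional, and assume (\ref{gibbs}) and (\ref{eq}).
Then for all $C,D>0$, $\theta\in[0,1]$ and $\ve\in(0,1]$,
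\[
 1\le\liminf_{E\to\infty}\frac{\mathbb M(E,\ve)}{C\,\Omega_F(E,\ve)}
 \le\limsup_{E\to\infty}\frac{\mathbb M(E,\ve)}{C\,\Omega_F(E,\ve)}\le1+\frac\theta2 .
\]
If $\theta=0$, or if $F$ is slowly varying, then
$\mathbb M(E,\ve)=C\,\Omega_F(E,\ve)(1+o(1))$. In these cases bound (\ref{CB}) with
optimal $\phi$ is asymptotically tight for large $E$ at every fixed $\ve$.
\end{theorem}

\begin{proof}
Fix $\ve$ and $\eta\in(0,1)$. All asymptotic statements refer to $E\to\infty$. Write
$\Omega_F=\Omega_F(E,\ve)$, and note that $\Omega_F\ge\ve F(E)\to\infty$.

\emph{Upper bound.} Use (\ref{CB}) with $\phi(x)=\hat F(x+\eta E)$. Then
$\phi(x)\le(1+o(1))F(x+\eta E)$ uniformly in $x$. The substitution
$x\mapsto x'=(x+\eta E)/(1+\eta)$, applied to all $x_i$ and $y_i$, preserves
admissibility, and $F(x+\eta E)\le(1+\eta)F(x')$. Hence
\[
 \Omega_\phi(E,\ve)\le(1+\eta+o(1))\,\Omega_F .
\]
The last term of (\ref{CB}) is $O(\ln\Omega_F)$. The middle term is at most
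$\frac12\theta C\,\Omega_\phi(E,\ve)$, and it is $o(F(E))$ if $F$ is slowly varying.
Since $\eta$ is arbitrary, the upper bounds follow.

\emph{Lower bound.} It suffices to treat $\theta=0$. We realize a nearly optimal
family by entangled states. We then turn a linear functional that separates these
states into a member of the class.

\emph{Step 1: restricting the energies.} Take an admissible family whose value for
$F$ is at least $(1-\eta)\Omega_F$. Replace every pair $(p_i,x_i)$ with
$x_i>E/\eta^2$ by $(p_ix_i\eta^2/E,\,E/\eta^2)$, and do the same with the pairs
$(q_i,y_i)$. This preserves the third sum in (\ref{adm}). It does not decrease the
value, because $F(x)/x$ is nonincreasing. The new weights add up to at most
$\eta^2$. So the second sum in (\ref{adm}) is now at most $1+\eta^2$, and by the
Cauchy--Schwarz inequality the first is at most
$\ve+2\eta\sqrt{1+\eta^2}\le\ve+3\eta$.

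Next raise all $x_i,y_i<\eta E$ to $\eta E$. The third sum becomes at most
$(1+2\eta)E$. Finally divide all $p_i,q_i$ by $1+3\eta/\ve$. We obtain an admissible
family with
\begin{equation}\label{fam}
 x_i,y_i\in[\eta E,E/\eta^2],\qquad
 \sum_iw_i\sqrt{F(x_i)F(y_i)}\ge\frac{1-\eta}{1+3\eta/\ve}\,\Omega_F .
\end{equation}

\emph{Step 2: the states.} Let $u_i$ be a maximally entangled unit vector between
the spectral subspace of $H$ in $\mathcal H_A$ for $[0,x_i]$ and a
$d(x_i)$-dimensional subspace of $\mathcal H_B$. Define $v_i$ in the same way using
$y_i$. Choose all these subspaces of $\mathcal H_B$ mutually orthogonal. Put
$\psi_i^\pm=\sqrt{p_i}\,u_i\pm\sqrt{q_i}\,v_i$ and
\[
 \rho_\pm=\sum_i\kb{\psi_i^\pm}{\psi_i^\pm}+\Big(1-\sum_i(p_i+q_i)\Big)\omega_0,
\]
where $\omega_0$ is a state of zero energy. Since $\langle u_i|H|v_i\rangle=0$, both
states lie in $\CE$. Also $\frac12\|\rho_+-\rho_-\|_1=\sum_iw_i\le\ve$.

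Put $a_i=\ln(\eta\,d(x_i))$ and $b_i=\ln(\eta\,d(y_i))$. By (\ref{eq}) and
(\ref{fam}), the ratios $a_i/F(x_i)$ and $b_i/F(y_i)$ tend to $1$ uniformly in $i$.
For large $E$ we may therefore define
\begin{gather*}
 V=\sum_i\big(a_i\kb{u_i}{u_i}+b_i\kb{v_i}{v_i}\big),\\
 K=\sum_i\sqrt{a_ib_i}\,\big(\kb{u_i}{v_i}+\kb{v_i}{u_i}\big).
\end{gather*}
Then $-V\le K\le V$, $\|K\|\le F(E)/\eta^2$ and
\begin{equation}\label{gap}
 \Tr K(\rho_+-\rho_-)=2\sum_iw_i\sqrt{a_ib_i}.
\end{equation}

\emph{Step 3: $V$ is almost dominated by the entropy.} We claim that every positive
trace-class operator $\omega$ satisfies
\begin{equation}\label{fano}
 \Tr V\omega\le\tilde S(\omega_A)+\eta\Tr\omega .
\end{equation}
For unit vectors $\alpha\in\mathcal H_A$ and $\beta\in\mathcal H_B$ we have
$|\langle u_i|\alpha\otimes\beta\rangle|^2\le\|\Pi\beta\|^2/d(x_i)$, where $\Pi$
projects onto the subspace of $\mathcal H_B$ used for $u_i$. The analogous bound
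holds for $v_i$. These subspaces are orthogonal, so $\Tr e^V\omega'\le1+\eta$ for
every separable state $\omega'$.

Let $\omega$ be a pure state with Schmidt decomposition
$\sum_j\sqrt{\lambda_j}\,\alpha_j\otimes\beta_j$. As in \cite{VP}, consider the
separable state
$\omega'=\sum_j\lambda_j\kb{\alpha_j}{\alpha_j}\otimes\kb{\beta_j}{\beta_j}$, for
which $S(\omega\|\omega')=S(\omega_A)$. Monotonicity of the relative entropy under
the measurement of $V$ and the classical variational inequality give
\[
 \Tr V\omega\le S(\omega\|\omega')+\ln\Tr e^V\omega'\le S(\omega_A)+\eta .
\]
Concavity of the entropy and homogeneity now give (\ref{fano}).

\emph{Step 4: the function.} For a state $\varrho$ put
\[
 \varrho^\circ=(I-\varrho_A)\,\varrho\,(I-\varrho_A),\qquad
 f(\varrho)=\frac{C}{2(1+\eta)}\Tr K\varrho^\circ .
\]
We have $\varrho^\circ_A=(I-\varrho_A)^2\varrho_A\le\varrho_A$, so
$\tilde S(\varrho^\circ_A)\le S(\varrho_A)$ by concavity. Also
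$\Tr\varrho^\circ\le\Tr\varrho_A(I-\varrho_A)\le S(\varrho_A)$. By (\ref{fano}),
\[
 |f(\varrho)|\le\tfrac12C\,S(\varrho_A)\le\tfrac12C\,S_m(\varrho),
\]
which is (\ref{bd}) with $\theta=0$.

To verify (\ref{laa}), let $T$ be a trace-class operator on $\mathcal H_A$. The
vectors $Tu_i$ and $Tv_i$ are mutually orthogonal, and their squared norms are at
most $\Tr T^*T/d(\eta E)$. Hence
\[
 \|TK\|,\ \|KT\|\le\nu\|T\|_1,\qquad\text{where}\quad
 \nu=\frac{F(E)}{\eta^2\sqrt{d(\eta E)}} .
\]
By (\ref{eq}), $\ln d(\eta E)\ge\frac12F(\eta E)\ge\frac12\eta F(E)$ for large $E$.
Therefore $\nu\to0$. Consider the nonlinear part
\[
 R(\varrho)=\Tr K(\varrho-\varrho^\circ)
 =\Tr K(\varrho_A\varrho+\varrho\varrho_A-\varrho_A\varrho\varrho_A).
\]
Changing one factor at a time gives
$|R(\varrho)-R(\varsigma)|\le7\nu\|\varrho-\varsigma\|_1$ for all states
$\varrho,\varsigma$. Consequently
\[
 |R(p\varrho+(1-p)\varsigma)-pR(\varrho)-(1-p)R(\varsigma)|
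 \le28\nu\,p(1-p)\le14\nu\,h_2(p).
\]
So $f\in L^m_n(C,D,0)$ as soon as $14C\nu\le D$.

Finally, (\ref{fam}), (\ref{gap}) and the bound $|R(\rho_+)-R(\rho_-)|\le14\nu$ give
\[
 f(\rho_+)-f(\rho_-)\ge\frac{1-\eta-o(1)}{(1+\eta)(1+3\eta/\ve)}\;C\,\Omega_F .
\]
Let $E\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{example}\label{string}
Let $m=1$ and $H=\sum_{j\ge1}j\,a_j^*a_j$, the Hamiltonian of a massless free field
on an interval. From $\ln\Tr e^{-\beta H}\le\pi^2/(6\beta)$ we get
$F(E)\le\pi\sqrt{2E/3}$. The Hardy--Ramanujan formula for the number of partitions
\cite{HR} gives $\ln d(E)\sim\pi\sqrt{2E/3}$. So (\ref{gibbs}) and (\ref{eq}) hold,
while (\ref{old}) fails. For $\theta=0$, Theorem~\ref{tight} and parts A and C of
Lemma~\ref{om} give
\[
 \mathbb M(E,\ve)=C\pi\sqrt{2\ve E/3}\;(1+o(1))\quad\text{as }E\to\infty .
\]
\end{example}

\begin{example}\label{bad}
Let $m=1$, and let $b$ be any unbounded profile with $b(x)=o(x)$. Let $H$ have the
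eigenvalues $E_j=\min\{x\ge0:b(x)\ge\ln j\}$, $j\ge1$. Then
$d(x)=\lfloor e^{b(x)}\rfloor$. The operator $G_1$ from the proof of
Lemma~\ref{dom} satisfies $G_1\le\kappa(b(H))$, so $F\le\kappa\circ b$. Hence
$F\sim b$, and (\ref{gibbs}) and (\ref{eq}) hold.

Now take $b(x)=\min_{k\ge1}(k!+x/k!)$. The minimum is attained at $k$ when
$x/(k!)^2\in[1/k,k+1]$. For $E=\ve(k!)^2$ and $k\ge1/\ve$ we thus have
\[
 b(E)=(1+\ve)k!,\qquad b(E/\ve)=2\,k!,\qquad b(E/\ve^2)=(1+1/\ve)k! .
\]
Theorem~\ref{tight} and Lemma~\ref{om}A with $s=\ve$ give
\[
 \limsup_{E\to\infty}\frac{\mathbb M(E,\ve)}{C\ve F(E/\ve)}\ge\frac{1+\ve}{2\sqrt\ve}.
\]
The right-hand side is unbounded as $\ve\to0$. So for this Hamiltonian no constant
multiple of bound (\ref{comm}) is valid for all pairs of states.
\end{example}

\subsection{Systems of oscillators}

Let $A_1,\dots,A_m$ be multi-mode oscillators, not necessarily identical, with
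$\ell$ modes in total. Thus $H=\sum_{i=1}^\ell\hbar\omega_ia_i^*a_i$. Put
\[
 E_0=\frac12\sum_{i=1}^\ell\hbar\omega_i,\qquad
 E_*=\Big(\prod_{i=1}^\ell\hbar\omega_i\Big)^{1/\ell}.
\]
In this case inequality (\ref{n3}) allows us to use the ordinary Jordan
decomposition.

\begin{theorem}\label{osc}
Let $\rho,\sigma\in\CE$ and $\frac12\|\rho-\sigma\|_1\le\ve\le\frac12$. Put
$\lambda=(1+\theta/2)\ln(2/\ve)$. Then every $f\in\widehat L^m_n(C,D,\theta)$ satisfies
\begin{equation}\label{CBO}
 |f(\rho)-f(\sigma)|\le
 C\ell\ve\left[\ln\frac{e(E+E_0)}{\ell E_*}+\lambda+\ln\lambda\right]+Dg(\ve).
\end{equation}
If $B$ is infinite-dimensional, this bound is asymptotically attained by the
function $S(A|B)\in L^m_n(2,1,0)$, both as $E\to\infty$ at fixed $\ve$ and as
$\ve\to0$ at fixed $E$.
\end{theorem}

\begin{proof}
Put $z=E+E_0$, $\mu=z+E_0$, $\nu_i=\frac12+z/(\ell\hbar\omega_i)$ and
$\beta=1+1/\lambda$. By convexity,
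\[
 \sum_{j\ge0}(j+\nu_i)^{-\beta}\le\int_{\nu_i-1/2}^\infty x^{-\beta}dx
 =\lambda\Big(\frac{z}{\ell\hbar\omega_i}\Big)^{1-\beta}.
\]
Hence the entropy of the $i$-th mode in a state $\tau$ is at most
\[
 \beta\Tr\tau\ln\frac{\ell\hbar\omega_i(a_i^*a_i+\nu_i)}{z}
 +\ln\frac{\lambda z}{\ell\hbar\omega_i}.
\]
Sum over $i$, and note that $\sum_i\hbar\omega_i\nu_i=\mu$. Subadditivity of the
entropy and concavity of the logarithm give
\begin{equation}\label{Sosc}
 S_m(\tau)\le\ell\left[\beta\Tr\tau\ln\frac{H+\mu}{z}+\ln\frac{\lambda z}{\ell E_*}\right].
\end{equation}

We may assume that $f\in L^m_n(C,D,\theta)$ and $\ve_0=\frac12\|\rho-\sigma\|_1>0$.
Let $\tau_\pm=[\rho-\sigma]_\pm/\ve_0$ and
$\lambda_\pm=\Tr\tau_\pm\ln((H+\mu)/z)\ge0$. Since $E+\mu=2z$, inequalities
(\ref{n3}) and (\ref{n2}) give
\[
 \lambda_++\lambda_-\le2\ln\frac2{\ve_0},\qquad
 |\lambda_+-\lambda_-|\le\ln\Big(1+\frac{E}{\mu\ve_0}\Big)\le\ln\frac2{\ve_0}.
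\]
In particular $S_m(\tau_\pm)<\infty$, and
$c_f^+\lambda_++c_f^-\lambda_-\le C(1+\theta/2)\ln(2/\ve_0)$. By (\ref{exch}),
(\ref{bd}) and (\ref{Sosc}),
\[
 f(\rho)-f(\sigma)\le C\ell\ve_0\left[\beta\Big(1+\frac\theta2\Big)\ln\frac2{\ve_0}
 +\ln\frac{\lambda z}{\ell E_*}\right]+Dg(\ve_0).
\]
We have $z\ge\ell E_*/2$ and $\lambda\ge\ln4$. So for $\ve_0\le\frac12$ the
derivative of the first term in $\ve_0$ is at least
$C\ell(\ln2-1+\ln\ln4)\ge0$. We may therefore replace $\ve_0$ by $\ve$. Together
with the symmetry in $\rho$ and $\sigma$, this gives (\ref{CBO}).

For the last claim let $\omega_0$ be the product of the vacuum of $A$ and a pure
state $\chi$ of $B$. Let $\pi$ be the maximally mixed state on the span of the
$k=d(E/\ve)-1$ excited eigenvectors of $H$ with energy at most $E/\ve$. Let
$\hat\pi$ be a purification of $\pi$ whose $B$-marginal is orthogonal to $\chi$. The
states
\[
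 \rho=(1-\ve)\omega_0+\ve\,\pi\otimes\chi,\qquad\sigma=(1-\ve)\omega_0+\ve\hat\pi
\]
lie in $\CE$ and are at trace distance $\ve$. They satisfy
\[
 S(A|B)_\rho-S(A|B)_\sigma=2\ve\ln k+h_2(\ve).
\]
Since $\ln k=\ell\ln(E/\ve)+O(1)$ as $E/\ve\to\infty$, the ratio of the two sides of
(\ref{CBO}) tends to $1$ in both limits.
\end{proof}

\begin{remark}
For oscillators and the classes $N^m_{n,s}(C,D)$ with $D>0$, take $\phi=\hat F$ in
(\ref{CBN}). As $\ve\to0$ at fixed $E$ we have
$\Gamma=O(\delta\sqrt{\ln(1/\delta)})$. So the bound equals
$D\,\delta\ln(1/\delta)(1+o(1))$, and its leading term does not depend on the number
of modes. The corresponding factor in \cite[Corollary 2]{CBM} is $4C\ell+D$.
\end{remark}

\section{Applications}

Below, $\mathbb B(E,\ve|C,D)$ denotes the right-hand side of (\ref{CB}) with
$\theta=1$ and $\phi=\hat F$, and $\delta=\sqrt{\ve(2-\ve)}$. We assume only the
Gibbs condition for the $m$ constrained systems. The states $\rho$ and $\sigma$ lie
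in $\CE$, and $\frac12\|\rho-\sigma\|_1\le\ve\le1$.

\subsection{One-way classical correlation and quantum discord}

Let $n=2$ and $m=1$, and let $A_1$ be the measured system. The one-way classical
correlation $\mathcal C(\rho)$ is the supremum, over measurements of $A_1$, of the
mutual information between the outcome and $A_2$. The quantum discord is
$\mathcal D(\rho)=I(A_1\!:\!A_2)_\rho-\mathcal C(\rho)$. In \cite[Section 2.3]{APP} it
is left open whether the Gibbs condition on the \emph{measured} system implies the
uniform continuity of $\mathcal C$, of $\mathcal D$ and of the regularization of
$\mathcal C$.

Both $\mathcal C$ and $\mathcal D$ lie in $\widehat L^1_2(1,2)$
\cite[Section 2.3]{APP}. So Theorem~\ref{main} settles the question for these two
functions.

\begin{proposition}
The functions $f=\mathcal C,\mathcal D$ satisfy
$|f(\rho)-f(\sigma)|\le\mathbb B(E,\ve|1,2)$. In particular, they are uniformly
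continuous on $\CE$.
\end{proposition}

\subsection{Multipartite entanglement measures}

Let $E_{sq}$, $E^c_{sq}$ and $E_I$ be the $n$-partite squashed entanglement,
c-squashed entanglement and conditional entanglement of mutual information. By
\cite[Section 4]{CBM},
\[
 2E_{sq}\in N^{n-1}_{n,1}(2,n),\qquad2E^c_{sq}\in N^{n-1}_{n,2}(2,n),\qquad
 2E_I\in N^n_{n,1}(2,n+1).
\]
Let $E_R$ be the relative entropy distance to the set of fully separable states,
and let $E_R^\infty(\rho)=\lim_rE_R(\rho^{\otimes r})/r$. The function $E_R$ is
convex, satisfies (\ref{laa}) with $a_f=1$, and obeys $0\le E_R\le S_{n-1}$
\cite[Section 4]{REE}. Continuity bounds for $E_R$ and $E_R^\infty$ under condition
(\ref{old}) were obtained in \cite{REE,LS}.

\begin{proposition}
For $m=n-1$,
\begin{align*}
 |f(\rho)-f(\sigma)|&\le\mathbb B(E,\ve|1,1), & f&=E_R,\ E_R^\infty,\\
 2|f(\rho)-f(\sigma)|&\le\mathbb B(E,\delta|2,n), & f&=E_{sq},\ E^c_{sq}.
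\end{align*}
For $m=n$ we have $2|E_I(\rho)-E_I(\sigma)|\le\mathbb B(E,\delta|2,n+1)$. With these
values of $m$, all five measures are uniformly continuous on $\CE$ and
asymptotically continuous in the sense of Corollary~\ref{uc}B.
\end{proposition}

\begin{proof}
The bounds follow directly from Theorem~\ref{main}, except the one for
$E_R^\infty$. For it we use a telescoping argument, as in \cite{Winter}. For
$1\le j\le r$ put $\omega_j=\rho^{\otimes(j-1)}\otimes\sigma^{\otimes(r-j)}$ and
\[
 f_j(\varrho)=E_R(\varrho\otimes\omega_j)-E_R(\omega_j).
\]
Monotonicity and subadditivity of $E_R$ give $0\le f_j\le E_R\le S_{n-1}$, so
$f_j\in L^{n-1}_n(1,1)$. Apply Theorem~\ref{main} to each term of
\[
 E_R(\rho^{\otimes r})-E_R(\sigma^{\otimes r})=\sum_{j=1}^r[f_j(\rho)-f_j(\sigma)],
\]
divide by $r$, and let $r\to\infty$. The continuity statements follow from the
bounds as in the proof of Corollary~\ref{uc}.
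\end{proof}

\subsection{Mutual information at the output of local channels}

Let $\Lambda=\Phi_1\otimes\dots\otimes\Phi_n$, where $\Phi_k$ is an arbitrary channel
from $A_k$ to $A_k'$. The function
$f_\Lambda(\rho)=I(A_1'\!:\ldots:\!A_n')_{\Lambda(\rho)}$ lies in $L^n_n(1,n)$ and in
$L^{n-1}_n(2,n)$ \cite[Sections 4.1 and 5]{CBM}. Theorem~\ref{main} therefore gives
the following bounds, in which only the input energy is constrained.

\begin{proposition}
For every local channel $\Lambda$, the difference
$|f_\Lambda(\rho)-f_\Lambda(\sigma)|$ is at most $\mathbb B(E,\ve|1,n)$ if $m=n$, and
at most $\mathbb B(E,\ve|2,n)$ if $m=n-1$.
\end{proposition}

\medskip
\noindent\textbf{Concluding remarks.} Theorem~\ref{tight} concerns the class as a
whole, and a particular characteristic may admit a better bound. We have not
determined the exact constant, between $1$ and $1+\theta/2$, when $\theta>0$ and $F$
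is not slowly varying. We do not claim that the bounds for the classes
$N^m_{n,s}(C,D)$ are optimal, and we have not treated the regularized one-way
classical correlation.

\end{document}
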